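# Short proofs of the Caprace–Cornulier non-embedding theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caprace and Cornulier proved that there is a second countable locally compact group which is not a closed subgroup of any compactly generated locally compact group. We prove both of their forms of this result, the metabelian one and the topologically simple one, without using Lie groups or quoting the solution of Hilbert's fifth problem. The first proof uses a new example. The second uses only compactness and the pigeonhole principle.

## 1. Introduction

We write *l.c.* for locally compact Hausdorff, and *bounded* for relatively compact. The following are Theorems 1.2 and 1.3 of Caprace and Cornulier [CC].

**Theorem A.** *There is a second countable (hence σ-compact), totally disconnected, metabelian l.c. group $M$ which is not isomorphic to a closed subgroup of any compactly generated l.c. group.*

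**Theorem B.** *There is a second countable, totally disconnected, topologically simple l.c. group $S$ such that every homomorphism, continuous or not, from $S$ to a compactly generated l.c. group is trivial.*

### Previous proofs

The proofs in [CC] are the only ones I know. Both control the totally disconnected quotient of the target group through Abels's action on a graph of bounded degree [Ab]. This part of the method is developed further in [CRW]. Both control the identity component through the Gleason–Yamabe theorem on approximation by Lie groups [Gl, Ya], whose proof is long even in its modern forms [DG, Ta].

For Theorem A, the example in [CC] is an extension of the finite adeles. It is analysed through three lemmas on homomorphisms out of $\mathbf Q_p$ and $\mathbf Q_p\rtimes\mathbf Z$. These also use maximal compact normal subgroups and the structure of closed abelian subgroups of connected Lie groups. For discontinuous homomorphisms, the proof of Theorem B further needs two theorems of Thomas [Th] on subgroups of countable index.

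### What is new

1. **A new example for Theorem A, with a three-paragraph verification (§2).** It is an extension of a countable discrete group by a compact group. By contrast, extensions in the opposite order always embed as closed subgroups [CC, Proposition 1.5].

2. **No approximation by Lie groups.** The new example needs only a lemma of Yamabe on small subgroups, and §3 gives a direct one-page proof of it. A reader willing to quote the Gleason–Yamabe theorem, as [CC] does, can skip §3.

3. **An elementary proof of Theorem B (§4).** It is independent of §§2–3 and uses no structure theory, no Haar measure, and neither of Thomas's theorems. Its continuous case already gives the first sentence of the abstract.

Theorems A and B are proved exactly as stated in [CC]. I do not revisit the other results of that paper.

### Tools

Theorem A uses three textbook facts (see [Fo, Ta]). Here $G$ is an l.c. group with identity component $G^\circ$.

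* **Haar measure.** $G$ has a left Haar measure $\mu$. If $B$ is bounded and open, then $\mu(gB\,\triangle\,B)\to0$ as $g\to1$.
* **Peter–Weyl.** Every identity neighbourhood in a compact group contains the kernel of a continuous finite-dimensional unitary representation.
* **Van Dantzig.** Every identity neighbourhood in $G/G^\circ$ contains a compact open subgroup.

Both proofs use the observation that $xvx^{-1}\to1$ as $v\to1$, uniformly for $x$ in a bounded set.

## 2. Proof of Theorem A

**Lemma 1** (Yamabe). *Every l.c. group has a compact subgroup $N$ and an open subset $W\supseteq N$ such that every subgroup contained in $W$ is contained in $N$.*

This is immediate from the Gleason–Yamabe theorem, because Lie groups have no small subgroups. We prove it directly in §3.

### The example

For a prime $p$, let $\zeta_p=e^{2\pi i/p}$. Let $C_p=\langle\zeta_p\rangle$ act by multiplication on the additive group of the field $\mathbf Q(\zeta_p)$. Put
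$$
M=\Big(\bigoplus_p\mathbf Q(\zeta_p)\Big)\rtimes\prod_p C_p ,
$$
where the direct sum is discrete and the product is compact. The action is coordinatewise. It is continuous because stabilisers are open. Thus $M$ is a second countable, totally disconnected, metabelian l.c. group.

The subgroup $E_p=\mathbf Q(\zeta_p)\rtimes C_p$ is closed and non-compact. The commutator of $a\in\mathbf Q(\zeta_p)$ with $\zeta_p\in C_p$ is $(1-\zeta_p)a$, and these elements exhaust the field. Hence
$$
E_p\text{ is generated by the }E_p\text{-conjugates of }C_p. \tag{1}
$$

### The verification

Let $f\colon M\to G$ be a continuous homomorphism to an l.c. group with a compact symmetric generating set $\Sigma$. Take $N,W\subseteq G$ as in Lemma 1. Since $N$ is compact, for all $g$ in a symmetric identity neighbourhood we have $gNg^{-1}\subseteq W$, and hence $gNg^{-1}\subseteq N$. So the normaliser of $N$ is open, and in particular contains $G^\circ$. By van Dantzig's theorem, $N$ is normalised by an open subgroup $U\supseteq G^\circ$ with $U/G^\circ$ compact.

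The set $U\Sigma U$ has compact image in $G/G^\circ$. It therefore consists of finitely many left cosets of $U$, say $d$, and $U$ permutes them. Suppose that $u\in U$ satisfies $u^p=1$ for a prime $p>d$. Then $u$ fixes each of these cosets, so $s^{-1}us\in U$ for all $s\in\Sigma$. The same argument applies to $s^{-1}us$. By induction on word length, every $G$-conjugate of $u$ lies in $U$.

By continuity, $f(C_p)\subseteq U\cap W$ for all large primes $p$. Take such a prime $p>d$. All conjugates of $f(C_p)$ lie in $U$, so $f(E_p)$ normalises $N$ by (1). Also $f(C_p)\subseteq N$, by the property of $W$. Applying (1) again gives
$$
f(E_p)\subseteq N .
$$
Since $E_p$ is closed and non-compact while $N$ is compact, $f$ is not a topological isomorphism onto a closed subgroup. ∎

## 3. Proof of Lemma 1

Step 1 below is a form of the convolution estimate of Gleason and Yamabe [Gl, Ya]; compare the "finite trapping" lemma in [Ta]. Step 2 adapts a packing argument of Gleason for chains of subgroups (see [BGT, §3]). We apply it directly to the powers of a set, so no limiting subgroup has to be constructed.

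Fix a bounded symmetric open identity neighbourhood $B$, and normalise $\mu(B)=1$. Choose an identity neighbourhood $B_1$ with $B_1^{-1}B_1\subseteq B$, and cover $B^4$ by finitely many left translates of $B_1$, say $J$. Then
$$
\text{for any } b_0,\dots,b_J\in B^4\text{ there are } j<i \text{ with } b_i\in b_jB. \tag{2}
$$
Since $\mu(vxB\,\triangle\,xB)=\mu(x^{-1}vxB\,\triangle\,B)$, there is an open identity neighbourhood $V\subseteq B$ such that
$$
\mu(vxB\,\triangle\,xB)\le \tfrac14\qquad (v\in V,\ x\in B^{4J+2}). \tag{3}
$$
Let $Q$ be the union of all subgroups contained in $V$. It is symmetric and contains $1$. We put $Q^0=\{1\}$.

**Step 1. If $Q^n\subseteq B^{4J}$, then $Q^{3n}\subseteq Q^nB^2$.**

We may assume $n\ge1$. Define
$$
\psi=\sum_{k=1}^n \mathbf 1_{Q^kB},\qquad \varphi(x)=\int_{xB}\psi\,d\mu .
$$
Then $0\le\varphi\le n=\varphi(1)$, and $\varphi$ vanishes outside $Q^nB^2\subseteq B^{4J+2}$.

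Fix $q\in Q$. Since $q^{\pm1}Q^kB\subseteq Q^{k+1}B$, we have $|\psi(qy)-\psi(y)|\le1$ for all $y$. By left invariance,
$$
\Delta(g):=\varphi(qg)-\varphi(g)=\int_{gB}\big(\psi(qy)-\psi(y)\big)\,d\mu(y).
$$
Suppose that $\varphi(x)>0$. All powers of $q$ lie in $V$, so (3) gives $|\Delta(q^jx)-\Delta(x)|\le\frac14$ for every $j$. Summing over $0\le j<m$ gives
$$
|\varphi(q^mx)-\varphi(x)-m\Delta(x)|\le m/4 .
$$
Divide by $m$ and let $m\to\infty$. As $\varphi$ is bounded, we obtain $|\Delta(x)|\le\frac14$.

Thus $\varphi(qx)\ge\varphi(x)-\frac14$ whenever $q\in Q$ and $\varphi(x)>0$. By induction, $\varphi\ge n-k/4>0$ on $Q^k$ for $0\le k\le3n$. Hence $Q^{3n}\subseteq Q^nB^2$.

**Step 2. The group $\langle Q\rangle=\bigcup_nQ^n$ is bounded.**

Suppose not. Put $n_0=0$, and let $n_{i+1}>n_i$ be least such that $Q^{n_{i+1}}\not\subseteq Q^{n_i}B^3$. By minimality, and since $Q\subseteq B$, we have $Q^{n_{i+1}}\subseteq Q^{n_i}B^4$. So $Q^{n_i}\subseteq B^{4i}$, and we can choose $a_i\in Q^{n_i}$ and $b_i\in B^4$ with
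$$
a_ib_i\in Q^{n_{i+1}}\setminus Q^{n_i}B^3 .
$$
By (2), there are $j<i\le J$ with $b_i\in b_jB$. Now $b_j=a_j^{-1}(a_jb_j)\in Q^{2n_i}$. Step 1 therefore gives
$$
a_ib_i\in Q^{3n_i}B\subseteq Q^{n_i}B^3,
$$
a contradiction.

**Step 3. Construction of $N$ and $W$.**

The closure $L$ of $\langle Q\rangle$ is a compact group. By Peter–Weyl, it has a continuous finite-dimensional unitary representation $\rho$ with kernel $N\subseteq V$. Using the operator norm, put
$$
W=V\setminus\{g\in L:\|\rho(g)-I\|\ge1\}.
$$
This set is open and contains $N$. Any subgroup $H\subseteq W$ lies in $Q\subseteq L$. If $h\in H$, every eigenvalue $\lambda$ of $\rho(h)$ satisfies $|\lambda^j-1|<1$ for all integers $j$, so $\lambda=1$. As $\rho(h)$ is unitary, $h\in N$. ∎

## 4. Proof of Theorem B

### 4.1. The example

As in [CC], we use a group constructed by Akin, Glasner and Weiss [AGW] and by Willis [Wi]. We choose its blocks to be vector spaces over $\mathbf F_2$. For $n\ge1$, let
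$$
X_n=\mathbf F_2^{\{0,1\}^n}\times\mathbf F_2,\qquad F_n=\operatorname{Alt}(X_n).
$$
Note that $8$ divides $|X_n|$. The particular coordinates matter only in §4.3.

Let $K=\prod_nF_n$ act on $X=\bigsqcup_nX_n$. Let $A$ be the simple group of even, finitely supported permutations of $X$. Put $S=AK$. This is the increasing union of the profinite groups
$$
\operatorname{Alt}(X_1\sqcup\dots\sqcup X_m)\times\prod_{n>m}F_n ,
$$
each open in the next. Declaring them open makes $S$ a second countable, totally disconnected l.c. group.

The normal subgroup $A$ is dense, since $\bigoplus_nF_n$ is dense in $K$. Its centraliser is trivial. So any non-trivial normal subgroup $R$ of $S$ satisfies $1\ne[R,A]\subseteq R\cap A$, and hence contains $A$. Thus $S$ is topologically simple.

Call an involution *free* if it has no fixed point.

**Lemma 2.** *The free involutions of $X_n$ form a single conjugacy class of $F_n$. Every element of $F_n$ is a product of exactly eight of them.*

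*Proof.* Free involutions are even, and they are conjugate in $\operatorname{Sym}(X_n)$. Each commutes with a transposition, so they are also conjugate in $F_n$.

Let $a$ be even with $a^2=1$. Split $X_n$ into four-element sets, on each of which $a$ is trivial or a double transposition. Every element of the Klein four-group is a product of two non-identity elements, so $a$ is a product of two free involutions.

It remains to write any $\sigma\in F_n$ as a product of four even permutations of square $1$. A cycle is a product of two reflections, so $\sigma=ab$ with $a^2=b^2=1$. If $a$ and $b$ are even, we are done. Otherwise both are odd. Take a $2$-cycle $t$ of $a$, a $2$-cycle $t'$ of $b$, and a transposition $u$ disjoint from $t$ and $t'$. Then $\sigma=(at)(tu)(ut')(t'b)$. ∎

### 4.2. The pigeonhole argument

Let $G$ be an l.c. group with a compact symmetric generating set $\Sigma\ni1$.

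**Lemma 3.** *Let $f\colon S\to G$ be any homomorphism. Suppose that some compact set $C$ contains $f(F_n)$ for infinitely many $n$. Then $f(A)=1$.*

*Proof.* Let $U$ be a compact identity neighbourhood in $G$, and put $D=\Sigma(C\cup U)\Sigma$. Choose identity neighbourhoods $U_1$ and $V$ with
$$
U_1^8\subseteq U,\qquad dV^{-1}Vd^{-1}\subseteq U_1\quad(d\in D).
$$
Cover $D$ by $m$ left translates of $V$. Choose $n$ with $|X_n|>m$ and $f(F_n)\subseteq C$. We claim that
$$
\text{every homomorphism } h\colon F_n\to G\text{ with image in } D\text{ has image in } U. \tag{4}
$$
Indeed, $h$ sends two distinct translations $t,t'$ of the vector space $X_n$ into the same left translate of $V$. Then $t^{-1}t'$ is a free involution with image in $V^{-1}V$. Since $h(F_n)\subseteq D$, all its $F_n$-conjugates have image in $U_1$. Lemma 2 gives $h(F_n)\subseteq U_1^8\subseteq U$, proving (4).

In particular $f(F_n)\subseteq U$. If a conjugate of $f(F_n)$ lies in $U$, then its conjugate by any $s\in\Sigma$ lies in $D$, and hence in $U$ by (4). So every $G$-conjugate of $f(F_n)$ lies in $U$.

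Every $3$-cycle $\tau\in A$ is conjugate in $A$ to an element of $F_n$, so $f(\tau)\in U$. Since $U$ was arbitrary, $f(\tau)=1$. The $3$-cycles generate $A$. ∎

If $f$ is continuous, Lemma 3 applies with $C=f(K)$. Then $f$ is trivial because $A$ is dense. This proves Theorem B for continuous homomorphisms.

### 4.3. Arbitrary homomorphisms

Now let $f\colon S\to G$ be any homomorphism. Let $z\in K$ act on every $X_n$ as the free involution $(v,e)\mapsto(v,e+1)$.

**First, $f(A)=1$.** We use a diagonal argument familiar from [DNT]; see also [SST] for products of finite simple groups. Partition the positive integers into infinite sets $I_1,I_2,\dots$, and put
$$
K_k=\prod_{n\in I_k}F_n,\qquad Y_k=K\cap f^{-1}(\Sigma^k).
$$
Then $K=\prod_kK_k=\bigcup_kY_k$. For some $k$, the set $Y_k$ projects onto $K_k$. Otherwise we could choose $g_k\in K_k$ outside the projection of $Y_k$ for every $k$, and the element $(g_k)_k$ would lie in no $Y_k$.

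Fix such a $k$, and let $z_k$ be the component of $z$ in $K_k$. By Lemma 2, applied in each coordinate, every element of $K_k$ is a product of eight $K_k$-conjugates of $z_k$. Each conjugating element can be replaced by an element of $Y_k$ that projects to it. Therefore
$$
f(K_k)\subseteq\big(\Sigma^kf(z_k)\Sigma^k\big)^8 .
$$
This compact set contains $f(F_n)$ for every $n\in I_k$, so Lemma 3 gives $f(A)=1$.

**Second, $f(z)=1$.** For $\alpha\in\{0,1\}^{\mathbf N}$, let $\alpha|n$ be its prefix of length $n$. Let $\delta_{\alpha|n}$ be the corresponding basis vector of $\mathbf F_2^{\{0,1\}^n}$. Define involutions $x_\alpha,y_\alpha$ of $X$ by
$$
x_\alpha(v,e)=(v+\delta_{\alpha|n},\,e),\qquad y_\alpha(v,e)=(v,\,e+v(\alpha|n))\qquad\text{on }X_n .
$$
On $X_n$ they consist of $|X_n|/2$ and $|X_n|/4$ transpositions respectively, so both belong to $K$. Their commutator $[x_\alpha,y_\beta]$ acts on $X_n$ as $z$ if $\alpha|n=\beta|n$, and trivially otherwise. Hence
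$$
[x_\alpha,y_\alpha]=z,\qquad [x_\alpha,y_\beta]\in A\quad(\alpha\ne\beta).
$$

There are uncountably many $\alpha$, so some compact set $\Sigma^r\times\Sigma^r$ contains $(f(x_\alpha),f(y_\alpha))$ for infinitely many $\alpha$. Let $(a,b)$ be a cluster point of this family. Every product neighbourhood of $(a,b)$ contains the pairs belonging to two distinct indices $\alpha,\beta$. It therefore contains both $(f(x_\alpha),f(y_\alpha))$, whose commutator is $f(z)$, and $(f(x_\alpha),f(y_\beta))$, whose commutator is $1$. The commutator map of $G$ is continuous, so $f(z)=[a,b]=1$.

Finally, every element of $K$ is a product of eight conjugates of $z$, by Lemma 2. So $f(K)=1$, and $f$ is trivial on $S=AK$. ∎
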